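# Calibrating Noisy Spins in Graphical Models without Knowing the Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The graph of an Ising model can be learned from logarithmically many clean samples. When each variable is recorded through its own noisy channel, however, conditional independence is destroyed. Earlier guarantees need the channels to be known, the noise to be very small, or the graph to be a tree. We remove all three requirements by using determinants, which unknown noise only rescales. For arbitrary couplings, fields and biased noise, $O(\log n)$ samples recover every edge that satisfies a unique-neighbor condition, with no false edge. This covers periodic lattices and random regular graphs at any temperature. For ferromagnets under unknown flip rates, $O(\log n)$ samples recover every large 3-connected graph of bounded degree, whereas one vertex of degree two can make recovery impossible. Finally, unknown flip rates leave the graph of almost every Ising model identifiable, and likewise the equivalence class of almost every binary Bayesian network.

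## 1 Introduction

Graphical models are learned by looking for conditional independence. This presumes that the variables we condition on are recorded correctly. Consider a small case.

**Example 1 (Clean records).** A variable $X_v\in\{\pm1\}$ equals $1$ with probability $3/4$. Each of $X_a$ and $X_b$ independently agrees with $X_v$ with probability $0.9$. The graph is the path $a-v-b$.

A learner sees that $X_a$ and $X_b$ are independent given $X_v$, and deletes the edge $ab$. Noise breaks this reasoning.

**Example 2 (Uneven noise).** The record of $X_v$ is flipped with probability $0.2$, and the other two records are exact. Given that the record of $X_v$ is $-1$, the correlation of $X_a$ and $X_b$ exceeds $0.6$.

The learner now keeps a false edge, however many samples it has. Noise can also lean in one direction.

**Example 3 (Biased noise).** In a survey, some respondents whose true answer is "yes" report "no". The reverse error is rare. Both error rates change from question to question.

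If the error rates are known, they can be inverted [5]. If they are tiny, they can be ignored [1]. If the graph is a tree, it can be recovered up to exchanges of leaves with their neighbors [7, 8, 9]. For graphs with cycles and substantial unknown noise, the main known fact is negative: Bresler, Mossel and Sly [1] give different three-vertex models with the same noisy distribution. This leaves the following question.

*Can the graph of an Ising model with cycles be learned from $O(\log n)$ samples when every variable is corrupted by its own unknown noise, of any strength short of destroying the signal?*

Lu and Kong [11] face unknown, uneven and biased noise in peer review. They observe that noise $\mathbf M$ turns the joint distribution matrix $\mathbf U$ of two ratings into $\mathbf M^\top\mathbf U\mathbf M$. It therefore only rescales $\det\mathbf U$, and they build a noise-invariant score from this fact. We take their determinant as our starting point.

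It does not answer the question by itself. It handles noise on the two variables being compared, whereas the trouble in Example 2 comes from the variable being conditioned on. That noise mixes several matrices, and a mixture of singular matrices is usually nonsingular.

**Our Results.** We answer the question affirmatively in three settings. The first two concern bounded-degree models at any temperature and give polynomial-time algorithms.

1. *Any couplings, fields and biased noise.* With $O(\log n)$ samples we output no false edge and find every edge that satisfies a unique-neighbor condition (Theorem 3). All edges of periodic lattices, and with high probability of random regular graphs, satisfy it. On lattices and on graphs of large girth and minimum degree three, we also recover the channels and the parameters (Theorem 4).
2. *Ferromagnets with unknown flip rates.* With $O(\log n)$ samples we recover every large 3-connected graph. If the fields are bounded below by a positive constant, we recover every graph (Theorem 2).
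3. *Almost all parameters, with unknown flip rates.* Every Ising graph is identifiable, and so is the Markov equivalence class of every binary Bayesian network (Theorem 5).

The order $\log n$ is necessary even without noise [1]. Some condition on the graph or the parameters is also necessary (Claim 3).

**High-level Ideas.** Each value of the conditioning variables gives one $2\times2$ determinant. Flip noise contaminates these determinants in a symmetric way, so the contamination cancels in their alternating sum. For ferromagnets, a correlation inequality shows that the true signal does not cancel.

For biased noise, we guess the channels of the conditioning variables and check whether the determinants vanish. The danger is that a wrong guess passes. We exclude this by viewing the determinant as a quadratic in the guess. Flipping a neighboring spin rescales its roots, and a nonzero quadratic has too few roots to allow that.

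**Three Variables.** The cancellation can be seen in the opening example.

**Example 4 (Three variables, unknown flip rate).** In Example 1, flip the record $\hat X_v$ with probability $p$. Let $\hat{\mathbf U}^{\pm}$ have entries $\Pr[X_a=i,X_b=j,\hat X_v=\pm1]$. Then
$$\det\hat{\mathbf U}^+=\det\hat{\mathbf U}^-=0.12\,p(1-p).$$
Both determinants suggest an edge $ab$, but their difference is zero for every $p$.

### 1.1 Related Work

**Learning from Noisy Samples.** Bounded-degree Ising models can be learned from $O(\log n)$ clean samples [1, 2, 3, 4]. Goel, Kane and Klivans [5] handle missing entries, and flipped entries with known rates. Noisy trees are studied in [6, 7, 8, 9]. Zahin et al. [10] treat general graphs in the Gaussian case, up to an equivalence class. In causal discovery, work on measurement error uses linear models [14], knowledge of the noise mechanism [15], or additional proxies [16]. To our knowledge, no earlier result recovers discrete graphical models with cycles under large unknown noise on all variables.

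**Determinants and Other Tools.** Before Lu and Kong [11], the multiplicativity of the determinant was used in phylogenetics [13] and in peer prediction [12]. The sums and differences of two samples, and the positivity argument behind Theorem 2, are Ginibre's [17]. The order in which we eliminate vertices is the zero forcing rule of [18]. The proof of Theorem 5 follows Meek's proof of faithfulness [19].

## 2 Background and Problem Statement

### 2.1 Background: Ising Models

**Model.** An Ising model on a graph $G=(V,E)$ with $n$ vertices is the distribution
$$\Pr[X=x]=\frac1Z\exp\Big(\sum_{uv\in E}J_{uv}x_ux_v+\sum_{v\in V}h_vx_v\Big),\qquad x\in\{\pm1\}^V.$$
We assume that all degrees are at most $d$, that $0<\alpha\le|J_{uv}|\le\beta$ on edges, and that $|h_v|\le\beta$. The model is a *ferromagnet* if all $J_{uv}>0$ and all $h_v\ge0$.

**Basic Properties.** Given its neighborhood $N(a)$, the spin $X_a$ is independent of the other spins. Given all other spins, each value of $X_a$ has probability at least $\kappa=\frac12e^{-2\beta(d+1)}$. Hence any assignment to $m$ vertices has probability at least $\kappa^m$.

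### 2.2 Problem Statement

**Noise Model.** Each vertex $v$ has a $2\times2$ stochastic matrix $\mathbf M_v$. We observe $\hat X_v=y$ with probability $\mathbf M_v(X_v,y)$, independently across vertices and samples. Every $\mathbf M_v$ lies in the set $\mathcal M_\rho$ of stochastic matrices with determinant at least $\rho>0$. These are the binary noises of [11], with noise level at most $1-\rho$ and any bias.

The noise is *unbiased* if $\mathbf M_v$ flips the spin with some probability $p_v$. In that case $\det\mathbf M_v=1-2p_v$.

**Noise-Robust Structure Learning.** The learner knows $d,\alpha,\beta,\rho$ and receives $k$ independent samples of $\hat X$. It knows nothing else about the channels. Its goal is to output $G$.

| Notation | Description |
|---|---|
| $X,\hat X$ | clean and noisy spins |
| $\mathbf M_v,\tilde{\mathbf M}_v$ | true and guessed channel at $v$ |
| $S$ | a set of conditioning vertices |
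| $\mathrm D,\hat{\mathrm D},\bar{\mathrm D}$ | clean, noisy and empirical determinant score |
| $\mathrm{Res}$ | residual left by a guess |

*Table 1: Notation.*

## 3 Invariant Determinant Score

We begin with a quantity whose vanishing is unaffected by unbiased noise. It is defined for any random vector in $\{\pm1\}^V$.

**Definition 1 (Determinant Score).** Let $a\ne b$ and $S\subseteq V\setminus\{a,b\}$. Let $\mathbf U^{z}$ be the matrix with entries $\Pr[X_a=i,X_b=j,X_S=z]$. Define
$$\mathrm D(a,b\mid S)=\sum_{z\in\{\pm1\}^S}\Big(\prod_{w\in S}z_w\Big)\det\mathbf U^z .$$
We write $\hat{\mathrm D}$ for the same score of $\hat X$.

**Claim 1.** Let $X'$ be an independent copy of $X$, and put $\sigma=(X+X')/2$ and $\tau=(X-X')/2$. Then
$$\mathrm D(a,b\mid S)=\tfrac12\,\mathbb E\Big[\tau_a\tau_b\prod_{w\in S}\sigma_w\Big].$$

**Theorem 1 (Invariance).** If $X_a$ and $X_b$ are independent given $X_S$, then $\mathrm D(a,b\mid S)=0$. If the noise on $S$ is unbiased, then for any noise on $a$ and $b$,
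$$\hat{\mathrm D}(a,b\mid S)=\mathrm D(a,b\mid S)\prod_{v\in S\cup\{a,b\}}\det\mathbf M_v .$$

All proofs are in Appendix B. When the noise on $S$ is biased, the cancellation fails, and we use a guess instead.

**Definition 2 (Residual).** Let $\{a\},S,R$ be disjoint, and let $\tilde{\mathbf M}=(\tilde{\mathbf M}_w)_{w\in S}$ be a guess from $\mathcal M_\rho^S$. For $z\in\{\pm1\}^S$, let $\mathbf V^z$ be the $2\times2^{|R|}$ matrix
$$\mathbf V^z(y_a,y_R)=\sum_{y_S}\Pr[\hat X_a=y_a,\hat X_S=y_S,\hat X_R=y_R]\prod_{w\in S}\tilde{\mathbf M}_w^{-1}(y_w,z_w).$$
The residual is $\mathrm{Res}(a,S,R,\tilde{\mathbf M})=\sum_z\det\big(\mathbf V^z(\mathbf V^z)^\top\big)$.

The residual is nonnegative, and it vanishes exactly when every $\mathbf V^z$ has rank at most one. Noise on $a$ and $R$ multiplies $\mathbf V^z$ by invertible matrices. So only the channels on $S$ have to be guessed.

## 4 Determinant-based Learning

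We now replace probabilities by sample frequencies. The constants $\Delta,\Delta',\eta$ are fixed in Section 5.

**Algorithm 1 (Unbiased Noise).** Group the samples into $\lfloor k/2\rfloor$ pairs. Estimate $\hat{\mathrm D}$ by the average $\bar{\mathrm D}$ of the expression in Claim 1. Output the edge $ab$ if every $S\subseteq V\setminus\{a,b\}$ with $|S|\le d$ has a superset $S'\subseteq V\setminus\{a,b\}$ such that
$$|S'|\le2d\quad\text{and}\quad\bar{\mathrm D}(a,b\mid S')>\Delta/2 .$$

**Algorithm 2 (General Noise).** Fix a finite $\eta$-net of $\mathcal M_\rho$, and compute residuals from sample frequencies. Consider sets $S\not\ni a$ with $|S|\le d$. Say that $S$ *screens* $a$ if a single guess from the net has residual below $\Delta'/2$ for all $R$ with $|R|\le d(d+1)$. Output the edge $ab$ whenever $b$ belongs to every set that screens $a$.

For fixed $d,\alpha,\beta,\rho$, the running times are $O(kn^{2d+2})$ and $O(kn^{(d+1)^2})$.

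## 5 Theoretical Guarantee

We first treat ferromagnets, where the constants are explicit.

**Theorem 2 (Error probability, ferromagnetic case).** Consider a ferromagnet with unbiased noise. Suppose that every nonempty set of at most $d$ vertices has at least three neighbors outside it, or contains a vertex with $h_v\ge\alpha$. Put
$$\Delta=\tfrac12\,(2\alpha e^{-2\beta})^{d+1}(\rho\kappa)^{2d+2}.$$
Then Algorithm 1 outputs $G$ except with probability at most $2n^{2d+2}\exp(-\lfloor k/2\rfloor\Delta^2/2)$.

The hypothesis holds for every 3-connected graph with $n\ge d+3$. It holds for every graph if all fields are at least $\alpha$.

For general models we count neighbors more strictly. A *unique neighbor* of a set $K$ is a vertex outside $K$ with exactly one neighbor in $K$.

**Definition 3 (Exposed Edge).** An edge $ab$ is *exposed* if the following holds. Whenever $K\subseteq V\setminus\{a,b\}$ has at most $d$ vertices and contains a neighbor of $a$ or $b$, it has a unique neighbor other than $a$ and $b$.

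**Theorem 3 (Error probability, general case).** There are $\Delta',\eta>0$, depending only on $d,\alpha,\beta,\rho$, with the following property. For every Ising model and every noise in $\mathcal M_\rho$, Algorithm 2 outputs a subgraph of $G$ containing all exposed edges, except with probability at most $2(2n)^{(d+1)^2}e^{-2k\eta^2}$.

In both theorems, $k=O(\log(n/\delta))$ samples give error probability $\delta$.

Call $G$ *open* if it is triangle-free and every nonempty set of at most $d$ vertices has at least three unique neighbors. All edges of an open graph are exposed.

**Claim 2.**

(a) The torus $\mathbb Z_L^m$ with $m\ge2$, $d=2m$ and $L\ge4d$ is open.

(b) A graph with minimum degree at least three and girth above $2d$ is open.

(c) Suppose the minimum degree is at least three, and no connected subgraph on at most $d(d+1)$ vertices has more edges than vertices. Then all edges are exposed.

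Random $d$-regular graphs with fixed $d\ge3$ satisfy (c) with high probability. On open graphs the noise itself can be calibrated.

**Theorem 4 (Calibration).** Suppose that $G$ is open, and fix $\varepsilon>0$. From $O(\log(n/\delta))$ samples and in polynomial time, one can recover $G$ and estimate every $\mathbf M_v$, $J_{uv}$ and $h_v$ within $\varepsilon$, with probability at least $1-\delta$. The constant depends only on $d,\alpha,\beta,\rho,\varepsilon$.

If we ask only for identifiability, no condition on the graph is needed for almost all parameters.

**Theorem 5 (Almost all parameters).** Let the noise be unbiased, with arbitrary flip rates below $1/2$.

(a) Fix any graph and any nonzero couplings on its edges. For all fields outside a null set, $\hat{\mathrm D}(a,b\mid V\setminus\{a,b\})\ne0$ if and only if $ab\in E$.

(b) Fix any directed acyclic graph on binary variables. For all conditional probability tables outside a null set, $\hat{\mathrm D}(a,b\mid S)=0$ if and only if $S$ d-separates $a$ and $b$.

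The null sets do not depend on the flip rates.

The d-separations determine the Markov equivalence class, so in (b) the noisy distribution determines that class.

Finally, the conditions above cannot simply be dropped. The next claim embeds the three-vertex example of [1] in a larger graph.

**Claim 3.** Suppose that a ferromagnet has a vertex $v$ with $h_v=0$ and exactly two neighbors $a,b$, which are not adjacent. Flip $X_v$ with probability $p\in(0,1/2)$ and leave the other spins clean. The result is exactly a noiseless ferromagnet on $G+ab$.

## 6 Conclusion and Discussion

Unknown noise destroys conditional independence, but certain determinants of the noisy distribution still reveal it. This gives structure learning from $O(\log n)$ samples on graphs with cycles, without knowledge of the channels and without a small-noise assumption.

We do not classify all identifiable models. With mixed signs or biased noise, an edge that is not exposed may or may not be identifiable. The constants in Theorems 3 and 4 come from compactness and are not explicit. Theorem 5 gives no sample bound. The exponents of our running times grow with $d$, whereas clean samples allow nearly quadratic time [2]. Alphabets with more than two symbols are not treated.

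## A A Detailed Example

In Example 1, put $\mathbf u=(0.9,0.1)^\top$ and $\mathbf w=(0.1,0.9)^\top$. The clean matrices are $\mathbf U^+=\frac34\mathbf u\mathbf u^\top$ and $\mathbf U^-=\frac14\mathbf w\mathbf w^\top$, and both are singular. Flipping the record of $v$ gives
$$\hat{\mathbf U}^\pm=(1-p)\mathbf U^\pm+p\,\mathbf U^\mp .$$
Since $\det(s\,\mathbf u\mathbf u^\top+t\,\mathbf w\mathbf w^\top)=st\det[\mathbf u\ \mathbf w]^2=0.64\,st$, both noisy determinants equal $0.64\cdot\frac3{16}p(1-p)=0.12\,p(1-p)$.

For general $\mathbf U^\pm$, the term in $p(1-p)$ is again common to the two determinants. Their difference is therefore $(1-2p)(\det\mathbf U^+-\det\mathbf U^-)$.

## B Omitted Proofs

### B.1 Proof of Claim 1 and Theorem 1

The product $\prod_{w\in S}\sigma_w$ equals $\prod_{w\in S}z_w$ if $X_S=X'_S=z$, and is zero if $X_S\neq X'_S$. Moreover,
$$\mathbb E\big[\tau_a\tau_b\,\mathbf 1\{X_S=X'_S=z\}\big]=2\big(U^z_{++}U^z_{--}-U^z_{+-}U^z_{-+}\big).$$
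Summing over $z$ proves Claim 1.

Under conditional independence every $\mathbf U^z$ has rank at most one, so $\mathrm D=0$.

Next, $\mathbb E[\hat X_v\mid X]=(\det\mathbf M_v)X_v+c_v$ for a constant $c_v$, which is zero for unbiased noise. Given $(X,X')$, the noisy difference $\hat\tau_v$ therefore has mean $(\det\mathbf M_v)\tau_v$. For $w\in S$, the noisy sum $\hat\sigma_w$ has mean $(\det\mathbf M_w)\sigma_w$. Different vertices are conditionally independent, so Claim 1 gives the formula. ∎

### B.2 Proof of Theorem 2

**Lemma 1.** Assume the hypotheses of Theorem 2. Let $ab\in E$ and $S\subseteq V\setminus\{a,b\}$ with $|S|\le d$. Then some $S'$ with $S\subseteq S'\subseteq V\setminus\{a,b\}$ and $|S'|\le2d$ satisfies $\hat{\mathrm D}(a,b\mid S')\ge\Delta$.

*Proof.* We first choose $S'$. Give each connected component $K$ of $G[S]$ an anchor $r$. If $K$ contains a vertex with field at least $\alpha$, take that vertex. Otherwise take a neighbor of $K$ outside $K\cup\{a,b\}$. Such a neighbor is not in $S$.

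In a spanning tree of $K\cup\{r\}$, let $F_K$ be the symmetric difference of the paths from the vertices of $K\setminus\{r\}$ to $r$. Every vertex of $K\setminus\{r\}$ has odd degree in $F_K$. The sets $F_K$ are disjoint. Let $F$ be their union.

Let $H$ consist of the anchors inside $S$ that have even degree in $F$. Let $S'$ consist of $S$ and the anchors outside $S$ that have odd degree in $F$. Then $|F|+|H|\le d$ and $|S'|\le2d$. By construction all exponents on the left below are even, so
$$\prod_{v\in S'}\sigma_v\prod_{uv\in F}\sigma_u\sigma_v\prod_{v\in H}\sigma_v=\prod_{v\in C}\sigma_v^2\tag{1}$$
for a set $C\subseteq V\setminus\{a,b\}$ with $|C|\le2d$.

The pair $(X,X')$ has probability $W/Z^2$, where
$$W=\prod_{uv\in E}e^{2J_{uv}\sigma_u\sigma_v}\,e^{2J_{uv}\tau_u\tau_v}\prod_{v}e^{2h_v\sigma_v}.$$
By Claim 1,
$$2Z^2\,\mathrm D(a,b\mid S')=\sum_{x,x'}W\,\tau_a\tau_b\prod_{v\in S'}\sigma_v .$$

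Expand every exponential in a power series. All coefficients are nonnegative. At a single vertex, $\sum_{x_v,x'_v}\sigma_v^i\tau_v^j$ is zero if $i$ or $j$ is odd, and is nonnegative otherwise. Hence every monomial contributes a nonnegative amount, and we may discard any of them.

Select the factor $e^{2J_{ab}\tau_a\tau_b}$, the factors $e^{2J_{uv}\sigma_u\sigma_v}$ for $uv\in F$, and the factors $e^{2h_v\sigma_v}$ for $v\in H$. There are $m\le d+1$ of them. Keep only the monomials in which each selected factor contributes its linear term. These terms have coefficients at least $2\alpha$. The other factors resum to a function that is at least $e^{-2\beta m}W$ pointwise. By (1),
$$2\,\mathrm D(a,b\mid S')\ge(2\alpha e^{-2\beta})^{m}\;\mathbb E\Big[\tau_a^2\tau_b^2\prod_{v\in C}\sigma_v^2\Big].$$

Given $X$, the last expectation is the probability that $X'$ takes prescribed values on at most $2d+2$ vertices. It is at least $\kappa^{2d+2}$. Also $2\alpha e^{-2\beta}\le1$, so $m$ can be replaced by $d+1$. By Theorem 1, the noise costs a factor of at least $\rho^{2d+2}$. ∎

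*Proof of Theorem 2.* There are at most $n^{2d+2}$ scores. Each is estimated by an average of $\lfloor k/2\rfloor$ independent terms in $[-\frac12,\frac12]$. By Hoeffding's inequality, all estimates have error below $\Delta/2$, except with the stated probability.

On this event, Lemma 1 shows that every edge is output. If $ab\notin E$, take $S=N(a)$. Then $X_a$ and $X_b$ are independent given any superset $S'$ that avoids $a$ and $b$. Theorem 1 gives $\hat{\mathrm D}(a,b\mid S')=0$ for all such $S'$, so $ab$ is not output. ∎

### B.3 Proof of Theorems 3 and 4

Fix a vertex $a$, a set $S\not\ni a$ with $|S|\le d$, and a guess $\tilde{\mathbf M}$. Let $R$ be the set of vertices outside $S\cup\{a\}$ that have a neighbor in it. Then $|R|\le d(d+1)$. Fix $b\in R$.

Let $T(x)$ be the product of the Ising factors of all vertices in $S\cup\{a\}$ and all edges touching this set. Then
$$\Pr[X_a=x_a,X_S=x_S,X_R=x_R]=f(x_R)\,T(x)$$
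for a positive function $f$. For $w\in S$, let $\phi_{w,+},\phi_{w,-}$ be the columns of $\mathbf M_w\tilde{\mathbf M}_w^{-1}$. They form a basis of $\mathbb R^2$.

Let $K\subseteq S$, let $z\in\{\pm1\}^K$, and let $\xi$ assign spins to $(S\cup R)\setminus(K\cup\{b\})$. Define the $2\times2$ matrix
$$\mathbf U_{K,z,\xi}(x_a,x_b)=\sum_{x_K}T(x_a,x_b,x_K,\xi)\prod_{w\in K}\phi_{w,z_w}(x_w).$$
Call $K$ *singular* if this matrix is singular for all $z$ and $\xi$.

Suppose that $\mathrm{Res}(a,S,R,\tilde{\mathbf M})=0$. Then each $\mathbf V^z$ has rank at most one. Remove the invertible channels on $a$ and $R$, and divide the columns by $f$. This preserves the rank, and each $\mathbf U_{S,z,\xi}$ is a submatrix of the result. Hence **a zero residual makes $S$ singular**.

**Lemma 2 (Peeling).** Let $K$ be singular. Suppose that $w\notin K\cup\{a,b\}$ has exactly one neighbor $v$ in $K$. Then $K\setminus\{v\}$ is singular.

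Moreover, suppose that $\phi_{v,+},\phi_{v,-}$ do not lie on the two coordinate axes. Then every $\mathbf U_{K,z,\xi}$ stays singular when $\phi_{v,z_v}$ is replaced by an arbitrary vector.

*Proof.* The vertex $w$ lies in $S\cup R$, so $\xi$ assigns it a spin. Fix $\xi$, and fix $z$ on $K\setminus\{v\}$. Let $\mathbf U_+$ and $\mathbf U_-$ be the matrices for $K\setminus\{v\}$ obtained by extending $\xi$ with $x_v=+1$ and $x_v=-1$. Consider the quadratic form
$$Q(s,t)=\det(s\,\mathbf U_++t\,\mathbf U_-).$$
Since $K$ is singular, $Q$ vanishes at $\phi_{v,+}$ and $\phi_{v,-}$.

Now flip $\xi_w$. This multiplies $T$ by $e^{-2J_{vw}\xi_wx_v}$, by a positive function of $x_a$, and by a positive function of $x_b$. No other spin of $K$ is involved. Positive row and column scalings preserve singularity. Hence $Q$ also vanishes at the images of $\phi_{v,\pm}$ under
$$(s,t)\mapsto(s/\mu,\ \mu t),\qquad\mu=e^{2J_{vw}\xi_w}\ne1 .$$

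Suppose that $Q\not\equiv0$. Then $\phi_{v,+}$ and $\phi_{v,-}$ are its only roots on the projective line, so this map permutes them. Every orbit of the map is infinite, except for the two coordinate axes. Thus $\phi_{v,\pm}$ lie on the two axes.

Whether or not $Q\equiv0$, we obtain $Q(1,0)=Q(0,1)=0$. That is, $\mathbf U_+$ and $\mathbf U_-$ are singular. If $\phi_{v,\pm}$ do not lie on the two axes, then $Q\equiv0$, which is the second assertion. ∎

**Lemma 3.** If $ab$ is an exposed edge and $b\notin S$, then $\mathrm{Res}(a,S,R,\tilde{\mathbf M})>0$ for every guess.

*Proof.* Otherwise $S$ is singular. As long as the current singular set contains a neighbor of $a$ or $b$, Definition 3 and Lemma 2 let us remove a vertex. We reach a singular set $K$, possibly empty, that contains no neighbor of $a$ or $b$.

Fix $\xi$. Then $T$ is a positive function of $x_K$ times a function of $(x_a,x_b)$. So $\mathbf U_{K,z,\xi}=c_z\mathbf U_0$, where $\mathbf U_0$ is the matrix $(e^{J_{ab}x_ax_b})$ with positive row and column scalings. This matrix is nonsingular because $J_{ab}\ne0$.

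The numbers $c_z$ are the inner products of a positive vector with the vectors $\bigotimes_{w\in K}\phi_{w,z_w}$. These vectors form a basis, so some $c_z$ is nonzero. This contradicts the singularity of $K$. ∎

*Proof of Theorem 3.* We first make Lemma 3 uniform. Its proof uses only the local graph formed by the edges touching $S\cup\{a\}$, and the positivity of $f$. Up to relabeling, there are finitely many such local graphs in which the peeling succeeds. For each one, the residual is a continuous function of

- the local couplings, which lie in $[-\beta,-\alpha]\cup[\alpha,\beta]$, and the local fields, which lie in $[-\beta,\beta]$;
- the true and guessed channels, which lie in $\mathcal M_\rho$;
- the law of $X_R$, whose entries are at least $\kappa^{|R|}$.

This domain is compact, and the argument of Lemma 3 applies at each of its points. So the residual in Lemma 3 is at least some $\Delta'(d,\alpha,\beta,\rho)>0$.

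For any sets of the permitted sizes, the residual is Lipschitz in the guess and in the marginal of $\hat X$, with a constant depending only on $d$ and $\rho$. Choose $\eta$ so that changes of $\eta$ in the entries of both alter it by less than $\Delta'/2$.

There are at most $(2n)^{(d+1)^2}$ nonempty assignments to at most $(d+1)^2$ vertices. By Hoeffding's inequality, all their frequencies are accurate within $\eta$, except with the stated probability. Assume that they are.

For $S=N(a)$ and the true channels, $\mathbf V^z$ has entries $\Pr[\hat X_a=y_a,X_S=z,\hat X_R=y_R]$. By the Markov property it has rank at most one for every $R$. The nearest guess in the net therefore shows that $N(a)$ screens $a$. Hence no false edge is output.

If $ab$ is exposed and $b\notin S$, then every guess has empirical residual above $\Delta'/2$ for the set $R$ of Lemma 3. So $S$ does not screen $a$, and $ab$ is output. ∎

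**Lemma 4.** Let $G$ be open and $S=N(a)$. If $\mathrm{Res}(a,S,R,\tilde{\mathbf M})=0$, then $\tilde{\mathbf M}_v=\mathbf M_v$ for all $v\in S$.

*Proof.* Fix $v\in S$ and a neighbor $b\ne a$ of $v$. Since $G$ is triangle-free, $b\in R$ and $ab\notin E$. Suppose that $\phi_{v,\pm}$ do not lie on the two axes.

Every nonempty subset of $S$ has a unique neighbor outside $\{a,b\}$. So we can peel $S$ until $v$ is the next vertex to be removed. By Lemma 2, the current set $K\ni v$ then has a stronger property: its matrices are singular for an arbitrary vector at $v$.

Keep $v$ in the set and peel the other vertices. If $K\setminus\{v\}$ is nonempty, it has a unique neighbor $w\notin\{a,b\}$. We have $w\ne v$, because $v$ has no neighbor in $N(a)$. Flipping $\xi_w$ may rescale the vector at $v$. Since that vector is arbitrary, we can undo the rescaling. The proof of Lemma 2 thus removes a vertex of $K\setminus\{v\}$ and preserves the stronger property.

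We end with $K=\{v\}$ and $\det(s\mathbf U_++t\mathbf U_-)\equiv0$. Up to positive constants and common row and column scalings, $\mathbf U_\pm$ has entries $e^{\pm(J_{av}x_a+J_{vb}x_b)}$. The determinant is therefore a positive multiple of
$$st\,\sinh(2J_{av})\sinh(2J_{vb}),$$
which is not identically zero. This is a contradiction.

Hence the columns of $\mathbf M_v\tilde{\mathbf M}_v^{-1}$ lie on the two axes. This matrix has row sums one and positive determinant, so it is the identity. ∎

*Proof of Theorem 4.* Theorem 3 recovers $G$. Fix $\varepsilon'>0$. By Lemma 4 and the same compactness argument, a guess on $N(a)$ that is at least $\varepsilon'$ away from the true channels has residual bounded below by a positive constant.

Decrease $\Delta'$ and $\eta$ accordingly. Then any guess with which $N(a)$ screens $a$ is accurate within $\varepsilon'$. Every vertex lies in some $N(a)$, so all channels are estimated.

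Inverting these channels estimates the clean law of $(X_a,X_{N(a)})$, whose entries are at least $\kappa^{d+1}$. Its conditional log-odds are $2(h_a+\sum_vJ_{av}x_v)$. For small enough $\varepsilon'$ and $\eta$, this gives $h_a$ and all $J_{av}$ within $\varepsilon$. ∎

### B.4 Proof of Theorem 5

By Theorem 1, it suffices to consider the clean score.

(a) Let $S=V\setminus\{a,b\}$, and let $\mathcal H(z)$ be the exponent of the Ising model on $G[S]$. Put $J_{ab}=0$ if $ab\notin E$. Direct calculation gives
$$\mathrm D(a,b\mid S)=2Z^{-2}\sinh(2J_{ab})\sum_z\Big(\prod_{w\in S}z_w\Big)e^{2\mathcal H(z)} .$$
As a function of the fields, the sum is a nontrivial combination of distinct exponentials. It is analytic and not identically zero, so it vanishes only on a null set. Take the union over all pairs $a,b$.

(b) D-separation implies conditional independence, and hence $\mathrm D=0$. Now suppose that $a$ and $b$ are d-connected given $S$. The score is a polynomial in the table entries, so it suffices to find one choice of tables for which it is nonzero.

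Choose a path $\pi$ from $a$ to $b$ whose non-colliders avoid $S$. For each collider $c$, also choose a directed path $\gamma_c$ from $c$ whose last vertex is its only vertex in $S$. Make these choices so that the sum of the numbers of vertices of the $\gamma_c$ is as small as possible.

*Each $\gamma_c$ meets $\pi$ only at $c$.* Otherwise, let $y$ be the next vertex of $\gamma_c$ on $\pi$. Replace the part of $\pi$ between $c$ and $y$ by the part of $\gamma_c$ between them. Then $c\notin S$ becomes a non-collider. If $y$ is an inner non-collider of the new path, it was a non-collider before, so $y\notin S$. If $y$ is a collider, give it the rest of $\gamma_c$. The sum decreases, which is impossible.

*The paths $\gamma_c$ are disjoint.* Otherwise, let $y$ be the first vertex of $\gamma_c$ on some $\gamma_{c'}$. Replace the part of $\pi$ between $c$ and $c'$ by the two directed paths into $y$. Two colliders are replaced by one with a shorter path, so the sum again decreases.

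Now choose the tables as follows.

- Vertices of $\pi$ with no parent along $\pi$ are independent uniform signs.
- Each collider is the product of its two parents along $\pi$.
- Every other vertex of $\pi$ or of some $\gamma_c$ copies its parent along that path.
- All remaining vertices equal $+1$.

If there are $m$ colliders, there are $m+1$ uniform signs $\zeta_0,\dots,\zeta_m$. We have $X_a=\zeta_0$ and $X_b=\zeta_m$. The nonconstant variables in $S$ are the products $\zeta_{i-1}\zeta_i$.

Thus $X_a$ is uniform given $X_S$, and $X_aX_b=\prod_{w\in S}X_w$. Each of the $2^m$ possible values $z$ has $\det\mathbf U^z=4^{-m-1}\prod_wz_w$. Hence $\mathrm D=2^m4^{-m-1}>0$. Take the union of the null sets over all triples $(a,b,S)$. ∎

### B.5 Proof of Claim 2

(a) Let $1\le|K|\le d$. In each coordinate, the vertices of $K$ miss a run of at least three consecutive values. Take a maximal such run in coordinate $i$. At each of its two ends, choose a vertex of $K$ that borders the run, and step into the run along coordinate $i$. The new vertex has exactly one neighbor in $K$.

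These $2m\ge4$ vertices are distinct, because each sees its neighbor in $K$ in a different direction. The torus has no triangles.

For (b) and (c), let $\Gamma$ be a component of the graph formed by the edges touching $K$. It has at most $d(d+1)$ vertices. Vertices of $K$ have degree at least three in $\Gamma$, so every leaf of $\Gamma$ is a unique neighbor of $K$. Summing degrees shows that the number of leaves is at least
$$|K\cap V(\Gamma)|+2\big(|V(\Gamma)|-|E(\Gamma)|\big).$$

(b) Every edge of $\Gamma$ touches $K$, so a cycle in $\Gamma$ has length at most $2d$. Hence $\Gamma$ is a tree and has at least three leaves.

(c) Let $ab$ be an edge with $a,b\notin K$. If $\Gamma$ is a tree, it has at least three leaves. Otherwise it has exactly one cycle. This cycle contains at least two vertices of $K$, so $\Gamma$ has at least two leaves. If they were just $a$ and $b$, then $\Gamma+ab$ would have more edges than vertices. So some leaf differs from $a$ and $b$. ∎

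### B.6 Proof of Claim 3

Put $\psi(t)=(1-p)e^t+pe^{-t}$. Summing over the clean spin at $v$ replaces the factors of the two edges at $v$ by $\psi\big(y(J_{av}x_a+J_{vb}x_b)\big)$, where $y$ is the recorded spin.

This function is positive and is unchanged when $y,x_a,x_b$ are all negated. Its logarithm is therefore a linear combination of $1$, $yx_a$, $yx_b$ and $x_ax_b$.

Let $g(t)=\log\big(\psi(t)\psi(-t)\big)$, which is strictly increasing in $|t|$. The coefficient of $x_ax_b$ is
$$\tfrac14\big[g(J_{av}+J_{vb})-g(J_{av}-J_{vb})\big]>0 .$$

Let $r(t)=\log\big(\psi(t)/\psi(-t)\big)$, which is odd and strictly increasing. The coefficient of $yx_a$ is
$$\tfrac14\big[r(J_{av}+J_{vb})+r(J_{av}-J_{vb})\big]>0 ,$$
and the coefficient of $yx_b$ is positive by symmetry. So the recorded spins form a ferromagnet on $G+ab$. ∎
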